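\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newcommand{\Fb}{\bar F}
\newcommand{\R}{\mathbb R}

\title{One ranking for every list size: log-concave priors\\ and the optimality of r-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When units are measured with unequal precision, the best top list of a given size is found by thresholding a posterior tail probability. The r-value of Henderson and Newton merges these lists into one ranking, which is optimal at all sizes provided that the lists are nested. Nesting has been established in special models and otherwise assumed. We prove it for every log-concave prior and every mixture of log-concave error distributions. If a reported unit counts as correct when it lies within a fixed positive tolerance of the true cutoff, the converse also holds: under normal errors, an optimal ranking exists for every variance distribution if and only if the prior is log-concave. At zero tolerance the exact converse is false, but the hazard rate of the prior must increase in the tails up to a constant factor, which excludes every heavy-tailed prior. For log-concave priors, computed r-values are asymptotically optimal, uniformly in the list size, with no non-crossing hypothesis.
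\end{abstract}

\section{Introduction}

A ranking of genes, hospitals or schools is usually read by several people, each of whom cuts it at a different place. One would like every such cut to contain as many of the truly leading units as the data allow. This is a demanding requirement when precision varies among units, because the best exchange rate between signal and precision depends on the length of the list.

Hierarchical models offer many ranking rules, each tied to a loss function (Laird and Louis, 1989; Lin {\em et al.}, 2006). Henderson and Newton (2016), hereafter HN, addressed all list sizes together. Their Theorem~2 identifies the list of each size that has maximal expected overlap with the true top list, and their {\em r-value} is the smallest size at which a unit is listed. The construction delivers the optimal lists only if a unit, once listed, stays listed as the size grows. HN prove this non-crossing property for a normal prior with normal errors (their Theorem~3), and report verifying it in a gamma/inverse-gamma model. In their general consistency result (their Theorem~4) it is a hypothesis, A4, which they note is difficult to check.

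Gu and Koenker (2023) showed that the lists are nested for any prior when all variances are equal, and gave a numerical example with unequal variances in which they are not. Recent applications of r-values take their theory from the normal/normal model (Zeng {\em et al.}, 2026). Regret bounds are available for selection by posterior mean (Coey and Hung, 2025), a rule for which nesting is automatic. We know of no nonparametric class of priors for which nesting has been proved under unequal variances.

We show that log-concavity of the prior is sufficient. The errors may have any positive log-concave densities, which may differ in shape as well as scale, and the distribution of precision is unrestricted (Section~2.2). We then ask whether log-concavity is necessary. It is, as soon as correct selection is defined with a nonzero tolerance (Section~2.3). With no tolerance it is necessary only in an approximate sense, which we make precise (Section~2.4). Further models are noted in Section~2.5 and related ideas in Section~3. Section~4 treats estimated priors, Section~5 records what remains open, and the proofs are in Section~6.

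\section{Threshold functions and nested lists}

\subsection{Continuous model}

Unit $i$ has a real parameter $\theta_i$ and data $D_i=(X_i,S_i)$, where $S_i$ specifies the distribution of the measurement error. Units are independent and identically distributed, and we drop the index for a generic unit.
\begin{enumerate}
\item[B1.] The parameter $\theta$ has a continuous positive density $f$ on $\R$. It is independent of $S$, which has an arbitrary distribution $G$.
\item[B2.] $X=\theta+\varepsilon$. Given $\theta$ and $S=s$, the error $\varepsilon$ has a positive log-concave density $p_s$ on $\R$, jointly measurable in $s$ and its argument.
\end{enumerate}
In a location model, log-concavity of $p_s$ is the monotone likelihood ratio property, a strict form of which is part of HN's condition A3. By {\em normal errors} we mean that $S=\sigma\in(0,\infty)$ and $p_\sigma$ is the Normal$(0,\sigma^2)$ density $\phi_\sigma$.

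Write $\Fb(t)=P(\theta\ge t)$ and $\theta_\alpha=\Fb^{-1}(\alpha)$. Fix a {\em tolerance} $\Delta\in\R$. A list of size $\alpha$ is a rule, based on $D$ and possibly randomized, that selects a unit with probability $\alpha$. Its {\em agreement} is
\[
P(\text{the unit is selected and }\theta\ge\theta_\alpha-\Delta).
\]
The case $\Delta=0$ is HN's criterion. A positive $\Delta$ forgives near misses, in the spirit of the indifference zone of Bechhofer (1954). Put
\[
V_\alpha(d)=P(\theta\ge\theta_\alpha-\Delta\mid D=d),\qquad \Omega_\alpha=\{d:V_\alpha(d)\ge\lambda_\alpha\},
\]
where $\lambda_\alpha$ is chosen so that $P(D\in\Omega_\alpha)=\alpha$. Lemma~\ref{lem:basic} shows that $V_\alpha(D)$ has no atoms, that $\lambda_\alpha$ exists and is unique, and that $\Omega_\alpha$ consists of the points with $x$ at or above a threshold $x_\alpha(s)$. Let $A(\alpha)$ be the agreement of $\Omega_\alpha$. A list of size $\alpha$ with selection probability $\xi(D)$ falls short of $A(\alpha)$ by
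\[
E\big[\{1(D\in\Omega_\alpha)-\xi(D)\}\{V_\alpha(D)-\lambda_\alpha\}\big]\ge0 .
\]
Thus $\Omega_\alpha$ is the best list, as in HN's Theorem~2, and it is unique up to null sets.

A {\em ranking variable} $R$ is a function of $D$, possibly randomized, that is uniform on $(0,1)$. We call it {\em optimal} if $\{R\le\alpha\}$ has agreement $A(\alpha)$ for every $\alpha$. By uniqueness, no optimal ranking exists if
\begin{equation}\label{eq:cross}
P(D\in\Omega_{\alpha'}\setminus\Omega_\alpha)>0\quad\text{for some }\alpha'<\alpha .
\end{equation}
The r-value is $r(d)=\inf\{\alpha:d\in\Omega_\alpha\}$, with $\inf\emptyset=1$. Under~(\ref{eq:cross}) it is not uniform, since $P\{r(D)\le\alpha\}>\alpha$.

\subsection{Log-concave priors}

We say that the thresholds {\em do not cross} if, for all $d$ and all $\alpha'<\alpha$,
\begin{equation}\label{eq:nc}
V_{\alpha'}(d)\ge\lambda_{\alpha'}\quad\Longrightarrow\quad V_\alpha(d)>\lambda_\alpha .
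\end{equation}
For normal errors this says that $x_\alpha(\sigma)$ is strictly decreasing in $\alpha$, which gives HN's A4.

\begin{thm}\label{thm:main}
Assume B1 and B2, and let $f$ be log-concave. For every $G$, every family $\{p_s\}$ and every $\Delta$, the thresholds do not cross, and $r(D)$ is an optimal ranking variable. If $\Delta=0$ and each $\log p_s$ is strictly concave, the same holds for log-concave densities $f$ that vanish outside an interval.
\end{thm}

With normal errors, for example, the theorem covers logistic, Laplace, skew-normal, Gumbel, exponential and uniform priors, whatever the distribution of the variances.

The cutoff $\lambda_\alpha$ depends on the whole population and is rarely available in closed form. The proof avoids computing it by comparing both the cutoff and each unit's posterior with an exponential tilt of the prior. Suppose that the three agree at one list size. At every smaller size, the unit's posterior tail probability lies below that of the tilt, and the cutoff lies at or above it. So a unit on the boundary of one list belongs to no shorter list.

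\subsection{A characterization}

Call $f$ {\em rankable at tolerance $\Delta$} if, under normal errors, an optimal ranking variable exists for every distribution $G$ of $\sigma$.

\begin{thm}\label{thm:iff}
Fix any $\Delta\ne0$. A continuous positive density on $\R$ is rankable at tolerance $\Delta$ if and only if it is log-concave.
\end{thm}

The tolerance may be arbitrarily small. The failure for other priors is not a defect of the r-value, since no other ranking is optimal either. Nor does it require a discrete $G$. Whenever Theorem~\ref{thm:iff}, or Theorem~\ref{thm:zero}(a) below, shows that $f$ is not rankable, (\ref{eq:cross}) holds for some $G$ with a positive density on $(0,\infty)$, as HN require.

\subsection{Zero tolerance}

Let $\rho=f/\Fb$ be the hazard rate of the prior. It is nondecreasing when $f$ is log-concave. At $\Delta=0$, rankability forces this property in the tails up to a constant factor, but it does not force log-concavity.

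\begin{thm}\label{thm:zero}
Let $\Delta=0$, and consider continuous positive densities on $\R$.
\begin{enumerate}
\item[(a)] For each $\alpha_0\in(0,1/2)$ there is a constant $K$, depending only on $\alpha_0$, such that every rankable $f$ satisfies
\[
\rho(t_1)\le K\rho(t_2)\qquad\text{whenever }\theta_{\alpha_0}\le t_1<t_2 .
\]
The same holds for the density of $-\theta$. In particular, $Ee^{b|\theta|}<\infty$ for some $b>0$.
\item[(b)] There is a bimodal density that is rankable.
\end{enumerate}
\end{thm}

Hence no Student $t$ prior is rankable, however large its degrees of freedom. Together with Theorem~\ref{thm:main}, part (a) shows that $f\propto\exp(-|\theta|^p)$ is rankable exactly when $p\ge1$. Light tails are not enough. For $0<w<1/2$, the mixture $(1-w)\,$Normal$(0,1)+w\,$Normal$(\mu,1)$ is not rankable for large $\mu$. To see this, take $\alpha_0\in(w,1/2)$ and note that, as $\mu\to\infty$, $\rho(\theta_{\alpha_0})$ has a positive limit while $\rho(\mu/2)\to0$.

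\subsection{More generality}

The freedom in $S$ lets Theorem~\ref{thm:main} cover data that are not initially a single measurement. Suppose that a unit has $k$ replicates $\theta+\varepsilon_1,\ldots,\theta+\varepsilon_k$, where $k$ and the errors are independent of $\theta$ and, given $k$, the errors have a positive log-concave joint density. Let $X$ be the first replicate, and let $S$ hold $k$ and the differences between replicates. Then B2 holds.

Scale problems are covered after taking logarithms. For instance, the logarithm of a normal-theory sample variance equals the logarithm of the true variance plus a log-concave error that depends on the degrees of freedom. Gamma, inverse-gamma, Weibull and log-normal priors are all log-concave on the log scale, for every value of the shape parameter.

\section{Connections}

\subsection{Rank losses and optimal transport}

Take $\Delta=0$, and let $U=\Fb(\theta)$ be the true relative rank. For any ranking variable $R$ and any continuous nondecreasing function $w$ on $[0,1]$,
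\[
E|w(U)-w(R)|=2\int_0^1\{\alpha-P(U\le\alpha,\,R\le\alpha)\}\,dw(\alpha).
\]
Under Theorem~\ref{thm:main}, the r-value therefore minimizes all of these weighted footrule losses at once. Minimizing one of them is an optimal transport problem from the law of $D$ to the uniform law. In that language, (\ref{eq:nc}) is the nestedness condition of Chiappori, McCann and Pass (2017), under which such problems can be solved explicitly; see also Nenna and Pass (2020).

\subsection{Dispersion}

Adding an independent variable to a log-concave one spreads its quantiles apart, and this property characterizes log-concavity (Lewis and Thompson, 1981; Klaassen, 1985). Inequality~(\ref{eq:tangent}) below is a form of this fact, and its failure is the starting point for Theorem~\ref{thm:iff}. For a normal prior it corresponds to the concavity of $\phi\circ\Phi^{-1}$, which HN combined with Jensen's inequality in their non-crossing proof. The other ingredient of Theorem~\ref{thm:main}, Lemma~\ref{lem:sandwich}, replaces their explicit formulas by a sign-change argument of the kind familiar from total positivity (Karlin, 1968).

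\section{Sampling performance}

Let $\Delta=0$, and let $\hat F_n$ estimate the prior distribution function $F$. Following HN, let $\hat V_\alpha(d)$ be the posterior probability of $[\hat F_n^{-1}(1-\alpha),\infty)$ under the prior $\hat F_n$. Let $\hat\lambda_\alpha$ be the empirical $1-\alpha$ quantile of $\hat V_\alpha(D_1),\ldots,\hat V_\alpha(D_n)$. For $\delta\in(0,1/2)$, the computed r-value is
\[
\hat r_i=\inf\{\alpha\in[\delta,1-\delta]:\hat V_\alpha(D_i)\ge\hat\lambda_\alpha\},
\]
with value $1-\delta$ if the set is empty. Let $r_i^\delta$ be the point of $[\delta,1-\delta]$ nearest to $r(D_i)$. For a reported list of $k$ units, $1\le k<n$, let $nO_k$ be the number of its members that are among the $k$ largest of $\theta_1,\ldots,\theta_n$.

\begin{thm}\label{thm:sample}
Assume B1 and B2, and let $f$ be log-concave.
\begin{enumerate}
\item[(a)] Every procedure that reports $k$ units, even one that knows $F$ and $G$, satisfies
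\[
EO_k\le A(k/n)+1/(2\sqrt n).
\]
\item[(b)] Suppose that $\hat F_n$ converges weakly to $F$ in probability. Then $n^{-1}\sum_i|\hat r_i-r_i^\delta|\to_P0$. If units are ranked by $\hat r_i$, with ties broken arbitrarily, then
\[
\max_{1\le k<n}|O_k-A(k/n)|\le\delta+o_P(1).
\]
\end{enumerate}
\end{thm}

The estimate $\hat F_n$ need not be log-concave or even continuous. Part (b) implies that, for $\delta<\alpha<1-\delta$,
\[
\frac1n\sum_i1(\hat r_i\le\alpha)\to_P\alpha,\qquad \frac1n\sum_i1(\hat r_i\le\alpha,\ \theta_i\ge\theta_\alpha)\to_PA(\alpha).
\]
These are the calibration and optimality properties of HN's Theorem~4, now obtained without assuming A4. If $\delta=\delta_n$ tends to zero slowly enough, the maximum in (b) is $o_P(1)$.

\section{Discussion}

For location models, the existence of a single best ranking can be read from the shape of the prior. Log-concavity guarantees it for all error distributions in B2, and at nonzero tolerance no weaker condition on the prior does.

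At zero tolerance we have not determined the class of rankable priors. Theorems~\ref{thm:main} and~\ref{thm:zero} place it strictly above the log-concave class and within the class whose tail hazard rates increase up to a constant. The negative results concern exact optimality. They use widely dispersed variances, the crossings may have very small probability, and we do not bound the resulting loss of agreement. Discrete data, heavy-tailed errors and dependence between $\theta$ and $S$ lie outside our model, and Theorem~\ref{thm:sample}(b) gives no rate.

\section{Proofs}

Put $W_t(d)=P(\theta\ge t\mid D=d)$ and $m_s(x)=\int p_s(x-\theta)f(\theta)\,d\theta$. We index lists by $t=\theta_\alpha-\Delta$ and write $\lambda(t)=\lambda_\alpha$, so that
\[
P\{W_t(D)\ge\lambda(t)\}=\Fb(t+\Delta).
\]
Condition~(\ref{eq:nc}) becomes
\begin{equation}\label{eq:nct}
W_t(d)\le\lambda(t)\quad\Longrightarrow\quad W_{t'}(d)<\lambda(t')\qquad(t<t').
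\end{equation}
The problem is unchanged by {\em reflection}, which replaces $(\theta,X,\alpha,\Delta)$ by $(-\theta,-X,1-\alpha,-\Delta)$ and each list by its complement.

\subsection{Theorem 1}

\begin{lma}\label{lem:basic}
Under B1 and B2, $W_t(x,s)$ is continuous and strictly increasing in $x$. The distribution function of $W_t(D)$ is continuous, and it is strictly increasing wherever its value lies in $(0,1)$.
\end{lma}

\begin{proof}
Continuity in $x$ holds because $p_s$ is bounded and continuous. For $x_1>x_0$, the ratio $p_s(x_1-\theta)/p_s(x_0-\theta)$ is nondecreasing in $\theta$. It is not constant, since otherwise the density $p_s$ would be periodic. Its posterior mean under $x_0$ is therefore strictly larger given $\theta\ge t$ than given $\theta<t$. Hence the posterior odds of $\theta\ge t$ are larger at $x_1$ than at $x_0$.

Given $S=s$, $X$ has a positive density. So $W_t(D)$ is conditionally atomless and charges every subinterval of the range of $W_t(\cdot,s)$. Each of these ranges is an open interval containing the conditional mean $\Fb(t)$. The support of $W_t(D)$ is thus an interval.
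\end{proof}

A {\em tilt} of $f$ is a probability density $h(\theta)\propto e^{b\theta}f(\theta)$. We write $T(y)=\int_y^\infty h$ and refer to a tilt by $T$. Since $T(y)$ is strictly increasing in $b$, two tilts that are ordered at one point are ordered in the same way everywhere.

If $f$ is log-concave, then for each $t$ and each $v\in(0,1)$ some tilt has $T(t)=v$. Indeed, let $b_+=\lim_{\theta\to\infty}\{-\log f(\theta)\}/\theta\in(0,\infty]$. Tilts exist for $0\le b<b_+$. If $b_+=\infty$, then clearly $T(t)\to1$ as $b\to\infty$. If $b_+<\infty$, then $e^{b_+\theta}f(\theta)$ is nondecreasing, so its upper tail is not integrable and again $T(t)\to1$ as $b\uparrow b_+$. Negative $b$ are treated in the same way, and $T(t)$ is continuous in $b$.

For log-concave $f$ and $a>0$, put $R_c=f(c+a)/f(c)$. We use the elementary inequality
\begin{equation}\label{eq:lc}
\{f(\theta+a)-R_cf(\theta)\}(\theta-c)\le0\qquad\text{for all }\theta .
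\end{equation}

\begin{lma}\label{lem:sandwich}
Let $d=(x,s)$, let $T$ be a tilt with $T(t)=W_t(d)$, and let $a>0$. Then
\[
W_{t+a}(x,s)<T(t+a).
\]
If $f$ is log-concave, then also
\[
T(t+a)\le W_{t+a}(x+a,s).
\]
\end{lma}

\begin{proof}
Write the posterior density as $\ell f$ and the tilt as $\ell_0f$, where $\ell(\theta)=p_s(x-\theta)/m_s(x)$ and $\ell_0(\theta)\propto e^{b\theta}$. Put $k=\ell-\ell_0$. By hypothesis,
\begin{equation}\label{eq:balance}
\int_t^\infty kf=\int_{-\infty}^tkf=0 .
\end{equation}
The function $\log(\ell/\ell_0)$ is concave. It is not constant, because $\ell$ is Lebesgue integrable and $\ell_0$ is not. By~(\ref{eq:balance}) it takes both signs, so it is positive on an open interval and negative off the closure of that interval. By~(\ref{eq:balance}) again, both signs occur on each side of $t$. Hence there are finite $c_1<t<c_2$ with
\begin{equation}\label{eq:signs}
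k>0\text{ on }(c_1,c_2),\qquad k<0\text{ outside }[c_1,c_2].
\end{equation}
The function $y\mapsto W_y(d)-T(y)=\int_y^\infty kf$ vanishes at $t$, decreases until $c_2$, and then increases to zero. This proves the first claim.

For the second claim, (\ref{eq:lc}) and~(\ref{eq:signs}) show that $k(\theta)\{f(\theta+a)-R_{c_2}f(\theta)\}\ge0$ for $\theta\ge t$, and that $k(\theta)\{f(\theta+a)-R_{c_1}f(\theta)\}\le0$ for $\theta<t$. With~(\ref{eq:balance}), this gives
\[
\int_t^\infty k(\theta)f(\theta+a)\,d\theta\ge0\ge\int_{-\infty}^tk(\theta)f(\theta+a)\,d\theta .
\]
Consequently
\[
\frac{\int_t^\infty\ell(\theta)f(\theta+a)\,d\theta}{\int_{-\infty}^t\ell(\theta)f(\theta+a)\,d\theta}\ \ge\
\frac{\int_t^\infty\ell_0(\theta)f(\theta+a)\,d\theta}{\int_{-\infty}^t\ell_0(\theta)f(\theta+a)\,d\theta}.
\]
After a change of variable, these are the odds corresponding to $W_{t+a}(x+a,s)$ and to $T(t+a)$.
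\end{proof}

To prove the theorem, fix $t<t'=t+a$ and let $T$ be the tilt with $T(t)=\lambda(t)$. We first show that
\begin{equation}\label{eq:super}
\lambda(t')\ge T(t').
\end{equation}
Let $y(s)=\inf\{x:W_t(x,s)\ge\lambda(t)\}\in[-\infty,\infty]$. The variable $Y=y(S)-\varepsilon$ is independent of $\theta$, and the size constraint says that $E\Fb(Y)=\Fb(c)$, where $c=t+\Delta$.

Suppose that $X\ge y(S)+a$. Then $W_t(X-a,S)\ge T(t)$, so the tilt that matches $W_t(X-a,S)$ at $t$ lies at or above $T$. The second part of Lemma~\ref{lem:sandwich} gives $W_{t'}(X,S)\ge T(t')$. Therefore
\[
P\{W_{t'}(D)\ge T(t')\}\ge P\{X\ge y(S)+a\}=E\Fb(Y+a).
\]
Integrating $f(\theta+a)-R_cf(\theta)$ from $y$ to $c$ and using~(\ref{eq:lc}), we get
\begin{equation}\label{eq:tangent}
\Fb(y+a)-\Fb(c+a)\ge R_c\{\Fb(y)-\Fb(c)\}\qquad\text{for all }y\in[-\infty,\infty].
\end{equation}
Hence $E\Fb(Y+a)\ge\Fb(c+a)=\Fb(t'+\Delta)$. The cutoff $T(t')$ thus selects at least the required fraction, and~(\ref{eq:super}) follows from Lemma~\ref{lem:basic}.

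Now suppose that $W_t(d)\le\lambda(t)$, and let $T_d$ be the tilt with $T_d(t)=W_t(d)$. Then $T_d\le T$, and the first part of Lemma~\ref{lem:sandwich} gives
\begin{equation}\label{eq:chain}
W_{t'}(d)<T_d(t')\le T(t')\le\lambda(t').
\end{equation}
This is~(\ref{eq:nct}). It follows that $\{r<\alpha\}\subset\Omega_\alpha\subset\{r\le\alpha\}$ for all $\alpha$. So $r(D)$ is uniform, and $\{r\le\alpha\}$ equals $\Omega_\alpha$ up to a null set.

Finally, suppose that $f$ is positive only on an open interval $J$, that $\Delta=0$, and that each $\log p_s$ is strictly concave. Strict concavity makes the likelihood ratio in Lemma~\ref{lem:basic}, and $\ell/\ell_0$ in Lemma~\ref{lem:sandwich}, nonconstant on $J$. The points $t,t',c,c_1,c_2$ all lie in $J$, and~(\ref{eq:lc}) holds for all real $\theta$ when $c\in J$. The proof is otherwise unchanged.

\subsection{Theorem 2}

Errors are normal in this subsection and the next. Then $W_t(x,\sigma)$ is jointly continuous, does not depend on $G$, and takes every value in $(0,1)$ as $x$ varies.

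\begin{lma}\label{lem:witness}
Suppose that for some $G$, some $t<t'$ and some $d\in\R\times(0,\infty)$,
\[
W_t(d)\le\lambda(t),\qquad W_{t'}(d)>\lambda(t').
\]
Then~(\ref{eq:cross}) holds for some variance distribution with a positive density on $(0,\infty)$. In particular, $f$ is not rankable.
\end{lma}

\begin{proof}
Lowering $x$ slightly makes both inequalities strict. For fixed $v$, $P\{W_t(D)\ge v\mid\sigma\}$ is bounded and continuous in $\sigma$. By Lemma~\ref{lem:basic}, $\lambda(t)$ and $\lambda(t')$ are therefore weakly continuous in $G$. So the strict inequalities persist for some nearby distribution with a positive density. They then hold on an open set of data points, which has positive probability.
\end{proof}

Sufficiency in Theorem~\ref{thm:iff} is part of Theorem~\ref{thm:main}. For necessity, let $f$ fail to be log-concave. By reflection we may take $\Delta>0$.

For some $a>0$, the ratio $f(\theta+a)/f(\theta)$ fails to be nonincreasing, since otherwise the continuous function $\log f$ would be midpoint concave. The function $u\mapsto\Fb\{\Fb^{-1}(u)+a\}$ has this ratio, evaluated at $\theta=\Fb^{-1}(u)$, as its derivative. It is therefore nonconvex on some arbitrarily short interval. So there are $y_1<y_0<y_2$ with $y_2-y_1<\Delta$, and positive weights $w_1+w_2=1$, such that
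\[
\sum_{j=1}^2w_j\Fb(y_j)=\Fb(y_0),\qquad\sum_{j=1}^2w_j\Fb(y_j+a)<\Fb(y_0+a).
\]
Put $t=y_0-\Delta$, $t'=t+a$ and $c_j=y_j-t>0$. The functions $N_y(\gamma)=\sum_jw_j\Fb(y+\gamma c_j)$ are continuous and strictly decreasing in $\gamma$, with $N_t(1)=\Fb(t+\Delta)$ and $N_{t'}(1)<\Fb(t'+\Delta)$. We can thus choose $0<\gamma_1<\gamma_2<1$ with
\begin{equation}\label{eq:gammas}
N_t(\gamma_2)>\Fb(t+\Delta),\qquad N_{t'}(\gamma_1)<\Fb(t'+\Delta).
\end{equation}

Let $G$ put mass $w_j$ at $\sigma=\epsilon c_j$, and let $\epsilon\to0$. For fixed $x>y$, continuity and positivity of $f$ give
\[
\sigma^2\log\{1-W_y(x,\sigma)\}\to-(x-y)^2/2\qquad(\sigma\to0).
\]
Write $q(\gamma)=\exp\{-\gamma^2/(2\epsilon^2)\}$. The value of $x$ at which $W_y(x,\epsilon c_j)=1-q(\gamma)$ then tends to $y+\gamma c_j$, and so $P\{W_y(D)\ge1-q(\gamma)\}\to N_y(\gamma)$. By~(\ref{eq:gammas}), for small $\epsilon$,
\begin{equation}\label{eq:levels}
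\lambda(t)>1-q(\gamma_2),\qquad\lambda(t')<1-q(\gamma_1).
\end{equation}

Now take $d=(x,1)$ with $W_t(d)=1-q(\gamma_2)$. Then $x\to\infty$ as $\epsilon\to0$. For fixed $y$,
\[
\log\{1-W_y(x,1)\}=yx+o(x)-\log\int e^{x\theta}\phi(\theta)f(\theta)\,d\theta ,
\]
and the last logarithm grows faster than linearly in $x$ because $f$ has unbounded support. The left-hand sides for $y=t$ and $y=t'$ therefore have ratio tending to one. Thus $1-W_{t'}(d)=q(\gamma_2)^{1+o(1)}<q(\gamma_1)$ for small $\epsilon$. By~(\ref{eq:levels}), Lemma~\ref{lem:witness} applies.

\subsection{Theorem 3}

\paragraph{Part (a).}
Let $f$ be rankable. Choose $u>0$ with $\Phi(-2u)>\alpha_0$, and put $c_0=\Phi(-u)-\Phi(-2u)$. Fix $\theta_{\alpha_0}\le t_1<t_2$. Let $\Lambda=-\log\Fb$, let $L$ be the affine function that agrees with $\Lambda$ at $t_1$ and $t_2$, and put $\Gamma=\Lambda-L$. The next lemma assigns a fixed cost to each halving of the hazard rate.

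\begin{lma}\label{lem:halving}
If $t_1\le t<t'\le t_2$ and $\rho(t')=\rho(t)/2$, then $\int_t^{t'}\rho e^{-\Gamma}\ge c_0$.
\end{lma}

\begin{proof}
Put $\kappa=u\rho(t)$. Let $G$ have mass $1-\kappa\sigma$ at a small value $\sigma$ and mass $\kappa\sigma$ at a large value $\tau$. Fix $y\in\{t,t'\}$ and $z$ with $\Phi(z)>\Fb(y)$.

As $\sigma\to0$, we have $W_y(y+\sigma z',\sigma)\to\Phi(z')$ for every $z'$. The threshold for the level $\Phi(z)$ in the first group is therefore $y+\sigma z+o(\sigma)$. By dominated convergence, it is exceeded with probability $\Fb(y)-\sigma zf(y)+o(\sigma)$. In the second group, $W_y(X,\tau)\to\Fb(y)<\Phi(z)$ in probability as $\tau\to\infty$. Hence
\[
\lim_{\tau\to\infty}P\{W_y(D)\ge\Phi(z)\}=\Fb(y)-\sigma f(y)\{z+\kappa/\rho(y)\}+o(\sigma).
\]
Apply this with $z$ on either side of $-\kappa/\rho(y)$, which equals $-u$ at $t$ and $-2u$ at $t'$. Given a small $\epsilon>0$, we can fix $\sigma$ so that, for all large $\tau$,
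\[
|\lambda(t)-\Phi(-u)|<\epsilon,\qquad|\lambda(t')-\Phi(-2u)|<\epsilon .
\]

Take $d=(x,\tau)$ with $W_t(d)=\lambda(t)$, and put $\ell(\theta)=\phi_\tau(x-\theta)/m_\tau(x)$. By Lemma~\ref{lem:witness}, $W_{t'}(d)\le\lambda(t')$. Therefore
\[
c_0-2\epsilon\le W_t(d)-W_{t'}(d)=\int_t^{t'}\ell f .
\]
As $\tau\to\infty$ we have $x\to\infty$, because $\lambda(t)$ stays above $\Fb(t)$ by a fixed amount, whereas $W_t(x',\tau)\to\Fb(t)$ for each fixed $x'$. The function $\ell$ increases up to $x$, and $\int\ell f=1$. So $\ell(t_j)\{\Fb(t_j)-\Fb(x)\}\le1$, which gives $\log\ell(t_j)\le\Lambda(t_j)+o(1)$ for $j=1,2$. Since $(\log\ell)''=-\tau^{-2}$, it follows that $\log\ell\le L+o(1)$ uniformly on $[t_1,t_2]$. Finally, $fe^L=\rho e^{-\Gamma}$. Let $\tau\to\infty$ and then $\epsilon\to0$.
\end{proof}

Let $\beta$ be the slope of $L$. It is the average of $\rho$ over $[t_1,t_2]$. We have $\Gamma'=\rho-\beta$ and $\Gamma(t_1)=\Gamma(t_2)=0$.

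If $\rho(t_1)>2\beta$, let $t_*$ be the first point after $t_1$ at which $\rho=2\beta$. On $[t_1,t_*]$ we have $\rho\le2\Gamma'$, so $\int_{t_1}^{t_*}\rho e^{-\Gamma}\le2$. By Lemma~\ref{lem:halving}, $\rho$ can halve successively at most $2/c_0$ times on this interval. In all cases, then, $\rho(t_1)\le2^{2/c_0+2}\beta$.

If $\rho(t_2)<\beta/2$, let $t^*$ be the last point before $t_2$ at which $\rho=\beta/2$. On $[t^*,t_2]$ we have $\rho\le-\Gamma'$, so $\int_{t^*}^{t_2}\rho e^{-\Gamma}\le1$. In all cases, then, $\beta\le2^{1/c_0+2}\rho(t_2)$.

This proves the inequality with $K=2^{3/c_0+4}$. Taking $t_1=\theta_{\alpha_0}$ bounds $\rho$ away from zero in the upper tail, so $\Fb$ decays exponentially. Reflection gives the statements about the lower tail.

\paragraph{Part (b).}
For $0<\eta\le1/30$, let $f\propto e^{-\psi}$, where
\[
\psi(\theta)=-\eta|\theta|\quad(|\theta|\le1),\qquad\psi(\theta)=|\theta|-1-\eta\quad(|\theta|\ge1).
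\]
This density is symmetric, with modes at $\pm1$ of common height $M$. We show that it is rankable for small $\eta$.

The tilts have $|b|<1$, and they attain every value of $T(t)$ in $(0,1)$. Since~(\ref{eq:chain}) uses only the first part of Lemma~\ref{lem:sandwich}, it suffices to prove~(\ref{eq:super}). Fix $G$ and a tilt $T$ with density $h$, and put
\[
N(t)=P\{W_t(D)\ge T(t)\}-\Fb(t).
\]
We will show that $N$ is differentiable and that $N'>0$ at every zero of $N$. Then $N$ is positive to the right of any zero, which gives~(\ref{eq:super}). By symmetry we need only consider $t\ge0$.

{\em Step 1: the derivative.} Define $x=x(t,\sigma)$ by $W_t(x,\sigma)=T(t)$. Let $\pi$ be the posterior density at $(x,\sigma)$, and let $m=m_\sigma(x)$. Write $C_\pi$ and $C_h$ for the covariances of $1(\theta\ge t)$ and $\psi'(\theta)$ under $\pi$ and $h$. Differentiating the shifted integrals in the proof of Lemma~\ref{lem:sandwich} at $a=0$ gives $\partial_xW_t=\pi(t)-C_\pi$ and $h(t)=C_h$. Hence
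\[
v:=\frac{\partial x}{\partial t}=\frac{\pi(t)-h(t)}{\pi(t)-h(t)+\gamma},\qquad\gamma=C_h-C_\pi .
\]
Here $\pi(t)>h(t)$ by~(\ref{eq:signs}). Put $B(y)=|\int_t^y(\pi-h)|$. Integration by parts, with~(\ref{eq:balance}) and~(\ref{eq:signs}), gives
\[
\gamma=\{1-T(t)\}\int_{(t,\infty)}B\,d\psi'+T(t)\int_{(-\infty,t)}B\,d\psi' .
\]
The measure $d\psi'$ has mass $1+\eta$ at each of $\pm1$ and mass $-2\eta$ at $0$.

For $y\le t$, the ratio $Q(y)=\int_{-\infty}^y\pi\big/\int_{-\infty}^yh$ is nondecreasing. Indeed, its derivative has the sign of $\pi/h-Q$. On $(-\infty,c_1]$ the log-concave function $\pi/h$ is increasing, so it exceeds its average $Q$. On $(c_1,t]$ we have $\pi/h>1\ge Q$.

Now $B=(1-T)(1-Q)$ for $y\le t$. Also $1-T(y+1)\le e^2\{1-T(y)\}$ for all $y$, because $|(\log h)'|\le2$. Thus $B(0)\le e^2B(-1)$, and since $2\eta e^2<1/2$,
\begin{equation}\label{eq:gap}
\gamma\ge T(t)B(-1)/2>0 .
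\end{equation}
So $0<v<1$. As $m\le M$, we may differentiate under the integral sign to obtain
\[
N'(t)=f(t)-\int vm\,dG .
\]

{\em Step 2: zeros with $t\ge1$.} Since $\psi'\le1$, we have $f\le\Fb$ everywhere, with equality on $[1,\infty)$. Therefore $m\le P(X\ge x\mid\sigma)$. At a zero of $N$, it follows that $\int vm\,dG<\Fb(t)=f(t)$.

{\em Step 3: zeros with $0\le t<1$.} Here $T(t)=\lambda(t)$. We claim that $c\le\lambda(t)\le1-c$ for an absolute constant $c>0$. The cutoff for $G$ lies between the infimum and the supremum of the cutoffs for point masses. The cutoff for a point mass at $\sigma$ is a continuous function of $(\sigma,t,\eta)\in(0,\infty)\times[0,1]\times[0,1/30]$, with values in $(0,1)$. It has the following limits, uniformly in $(t,\eta)$.
\begin{itemize}
\item As $\sigma\to0$, it tends to $1/2$. The threshold is $t+O(\sigma^2)$ because $f$ is Lipschitz, and the posterior law of $(\theta-x)/\sigma$ tends to the standard normal uniformly in $x$ because $|\psi'|\le1$.
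\item As $\sigma\to\infty$, it tends to $\Fb(t)$. The threshold is $O(\sigma)$, so the posterior tends to the prior.
\end{itemize}
The claim follows by compactness.

We now show that $vm<f(t)$ for every $\sigma$, provided that $\eta$ is small. This is clear if $m\le f(t)$, so suppose that $m>f(t)\ge Me^{-\eta}$. Since $\pi(t)=f(t)\phi_\sigma(x-t)/m$, the formula for $v$ shows that it suffices to prove
\begin{equation}\label{eq:need}
\{m-f(t)\}\,\phi_\sigma(x-t)/m<\gamma .
\end{equation}
For all $y$ we have $f(y)-f(t)\le\eta M|y-t|$, so $m-f(t)\le\eta M(|x-t|+\sigma)$. Because $(1+|z|)\phi(z)\le1$, the left side of~(\ref{eq:need}) is at most $\eta e^\eta$.

For the right side, note that $f\le M/e$ outside $[-2,2]$. The condition $m>Me^{-\eta}$ therefore forces $\sigma\to0$ as $\eta\to0$, uniformly in $x$. The normal approximation above and the bounds $c\le W_t(x,\sigma)\le1-c$ then give $x=t+O(\sigma)$. Hence $\int_{-\infty}^{-1}\pi\to0$ uniformly. On the other hand, $1-T(-1)\ge e^{-4}\{1-T(t)\}\ge e^{-4}c$. By~(\ref{eq:gap}), $\gamma\ge e^{-4}c^2/2-o(1)$. So~(\ref{eq:need}) holds for all $\eta$ below an absolute constant, and $N'(t)>0$.

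\subsection{Theorem 4}

\paragraph{Part (a).}
Put $\alpha=k/n$ and let $\mathcal L$ be the reported list. Given all the data, the expected number of its members with $\theta_i\ge\theta_\alpha$ is
\[
\sum_{i\in\mathcal L}V_\alpha(D_i)\le k\lambda_\alpha+\sum_{i=1}^n\{V_\alpha(D_i)-\lambda_\alpha\}_+ .
\]
The right side has expectation $nA(\alpha)$. The set $\{i:\theta_i\ge\theta_\alpha\}$ differs from the true top $k$ in $|Z-k|$ elements, where $Z$ is Binomial$(n,\alpha)$. Finally, $E|Z-k|\le\sqrt n/2$.

\paragraph{Part (b).}
Since $F$ is continuous, $\eta_n=\sup|\hat F_n-F|\to_P0$. Let $K_s=\max p_s$. For any $t$, the function $\theta\mapsto p_s(x-\theta)1(\theta\ge t)$ has total variation at most $2K_s$, so its integrals under $\hat F_n$ and $F$ differ by at most $2K_s\eta_n$. The same bound holds without the indicator. The $F$-mass between $\hat F_n^{-1}(1-\alpha)$ and $\theta_\alpha$ is at most $\eta_n$. Comparing the numerators and denominators of $\hat V_\alpha$ and $V_\alpha$, we find
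\[
\sup_\alpha|\hat V_\alpha(d)-V_\alpha(d)|\le\min\{1,\ 5\eta_nK_s/m_s(x)\}.
\]
By the law of large numbers and dominated convergence,
\begin{equation}\label{eq:vconv}
\frac1n\sum_i\sup_\alpha|\hat V_\alpha(D_i)-V_\alpha(D_i)|\to_P0 .
\end{equation}

Let $H_\alpha$ be the law of $V_\alpha(D)$, and $\hat H_\alpha$ the empirical law of the $\hat V_\alpha(D_i)$. The variable $V_\alpha(D)$ is nondecreasing in $\alpha$ and has mean $\alpha$. So $\alpha\mapsto H_\alpha$ is 1-Lipschitz in the 1-Wasserstein distance. Bracketing $\alpha$ on a finite grid and using~(\ref{eq:vconv}) shows that $\hat H_\alpha\to_PH_\alpha$ in this distance, uniformly in $\alpha$. By Lemma~\ref{lem:basic}, the $1-\alpha$ quantile of $H_\alpha$ is unique, so the quantile map is jointly continuous in law and level at $(H_\alpha,1-\alpha)$. It follows that $\lambda_\alpha$ is continuous and, by compactness, that
\begin{equation}\label{eq:lconv}
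\sup_{\delta\le\alpha\le1-\delta}|\hat\lambda_\alpha-\lambda_\alpha|\to_P0 .
\end{equation}

By Theorem~\ref{thm:main}, the continuous function $\alpha\mapsto V_\alpha(d)-\lambda_\alpha$ is negative for $\alpha<r(d)$ and positive for $\alpha>r(d)$. Fix $\epsilon>0$. On the compact set of $\alpha\in[\delta,1-\delta]$ with $|\alpha-r(d)|\ge\epsilon$, its absolute value is at least some $\mu(d)>0$. If $\hat V_\alpha(D_i)-\hat\lambda_\alpha$ is within less than $\mu(D_i)$ of $V_\alpha(D_i)-\lambda_\alpha$ throughout $[\delta,1-\delta]$, then $|\hat r_i-r_i^\delta|\le\epsilon$. By~(\ref{eq:vconv}) and~(\ref{eq:lconv}), this holds for all but $o_P(n)$ units, which proves the first assertion.

Consider $\alpha=k/n\in[\delta+3\epsilon,1-\delta-3\epsilon]$. The $r(D_i)$ are independent and uniform. So, with probability tending to one and simultaneously for all such $k$, the reported top $k$ contains $\{i:\hat r_i\le\alpha-2\epsilon\}$ and is contained in $\{i:\hat r_i\le\alpha+2\epsilon\}$. It thus differs from $\{i:r(D_i)\le\alpha\}$ in at most $6\epsilon n+o_P(n)$ elements. The true top $k$ differs from $\{i:\theta_i\ge\theta_\alpha\}$ in $o_P(n)$ elements, uniformly in $k$. The Glivenko--Cantelli theorem for the pairs $(r(D_i),\Fb(\theta_i))$, with the optimality in Theorem~\ref{thm:main}, now gives $|O_k-A(\alpha)|\le6\epsilon+o_P(1)$ uniformly over this range.

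For the remaining $k$, both $O_k$ and $A(\alpha)$ lie in $[\max(0,2\alpha-1),\alpha]$, an interval of length at most $\delta+3\epsilon$. Since $\epsilon$ is arbitrary, the proof is complete.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}
\item Bechhofer, R. E. (1954) A single-sample multiple decision procedure for ranking means of normal populations with known variances. {\em Ann. Math. Statist.}, {\bf 25}, 16--39.
\item Chiappori, P.-A., McCann, R. J. and Pass, B. (2017) Multi- to one-dimensional optimal transport. {\em Comm. Pure Appl. Math.}, {\bf 70}, 2405--2444.
\item Coey, D. and Hung, K. (2025) Empirical Bayes selection for value maximization. In {\em Proc. 31st ACM SIGKDD Conference on Knowledge Discovery and Data Mining}. arXiv:2210.03905.
\item Gu, J. and Koenker, R. (2023) Invidious comparisons: ranking and selection as compound decisions (with supplement). {\em Econometrica}, {\bf 91}, 1--41.
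\item Henderson, N. C. and Newton, M. A. (2016) Making the cut: improved ranking and selection for large-scale inference. {\em J. R. Statist. Soc.} B, {\bf 78}, 781--804. arXiv:1312.5776.
\item Karlin, S. (1968) {\em Total Positivity}. Stanford University Press.
\item Klaassen, C. A. J. (1985) Strong unimodality. {\em Adv. Appl. Probab.}, {\bf 17}, 905--907.
\item Laird, N. M. and Louis, T. A. (1989) Empirical Bayes ranking methods. {\em J. Educ. Statist.}, {\bf 14}, 29--46.
\item Lewis, T. and Thompson, J. W. (1981) Dispersive distributions, and the connection between dispersivity and strong unimodality. {\em J. Appl. Probab.}, {\bf 18}, 76--90.
\item Lin, R., Louis, T. A., Paddock, S. M. and Ridgeway, G. (2006) Loss function based ranking in two-stage, hierarchical models. {\em Bayesian Anal.}, {\bf 1}, 915--946.
\item Nenna, L. and Pass, B. (2020) Variational problems involving unequal dimensional optimal transport. {\em J. Math. Pures Appl.}, {\bf 139}, 83--108.
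\item Zeng, J., Prabhu, Y., Zeng, Z., Newton, M. A. and Singh, V. (2026) Empirical Bayes conformal prediction for vision and language models. arXiv:2605.23189.
\end{list}

\end{document}
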